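\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\enorm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Ehrhart roots, successive minima and chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henk, Sch\"urmann and Wills proved that the negatives of the roots of the
Ehrhart polynomial of a $0$-symmetric lattice polytope add up to at most half
the sum of its successive minima. We give a one-page proof by induction on the
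dimension. It does not use the Brunn--Minkowski theorem. The only facts about
volume it needs are Fubini's theorem and the formula for the volume of a
pyramid.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{P}^n_0$ denote the family of $n$-dimensional convex polytopes
$P\subset\R^n$ which have their vertices in $\Z^n$ and are $0$-symmetric, i.e.,
$P=-P$. We write $\vol_d$ for $d$-dimensional volume, with $\vol=\vol_n$ and
with $\vol_0$ counting points. For $1\le i\le n$ the successive minimum
$\lambda_i(P)$ is the least $\lambda>0$ such that $\lambda P$ contains $i$
linearly independent points of $\Z^n$. Thus
$\lambda_1(P)\le\dots\le\lambda_n(P)$.

By a theorem of Ehrhart \cite{ehrhart62}, the number of lattice points in $kP$
is a polynomial of degree $n$ in the positive integer $k$, with constant term
$1$ and leading coefficient $\vol(P)$. We write this polynomial as
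\begin{equation*}
 \LE(s,P)=\sum_{i=0}^n \LE_i(P)\,s^i=\vol(P)\prod_{i=1}^n\bigl(s+\gamma_i(P)\bigr),
\end{equation*}
so that its roots are the numbers $-\gamma_i(P)\in\C$. Since
$\prod_i\gamma_i(P)=1/\vol(P)$, Minkowski's second theorem compares the
geometric means of the $\gamma_i(P)$ and of the $\lambda_i(P)/2$. The main
result of \cite{hsw} compares their arithmetic means.

\begin{theorem}[Henk, Sch\"urmann and Wills, 2005]\label{thm:main}
Every $P\in\mathcal{P}_0^n$ satisfies
\begin{equation*}
 \frac1n\sum_{i=1}^n\gamma_i(P)\le\frac1n\sum_{i=1}^n\frac{\lambda_i(P)}{2}.
\end{equation*}
Equality holds, for instance, for the cube $[-1,1]^n$ and for its polar, the
cross polytope.
\end{theorem}

Comparing coefficients of $s^{n-1}$ gives
$\LE_{n-1}(P)=\vol(P)\sum_i\gamma_i(P)$, so the inequality to be proved is
\begin{equation}\label{eq:goal}
 2\,\LE_{n-1}(P)\le\bigl(\lambda_1(P)+\dots+\lambda_n(P)\bigr)\vol(P).
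\end{equation}

The purpose of this note is to give a simpler proof. The argument in \cite{hsw}
has three parts: a lower bound for the distances of the facets from the origin,
a partial summation, and a volume estimate which carries most of the
difficulty. This estimate \cite[Lemma 3.1]{hsw} is now called the subspace
concentration inequality. It is proved there by applying the Brunn--Minkowski
theorem to the convex hulls of facets with a central section.

The same inequality was found independently by He, Leng and Li \cite{hll}, and
Xiong \cite{xiong} gave another proof; for these two papers we rely on the
accounts in \cite{blyz,hl}. B\"or\"oczky, Lutwak, Yang and Zhang
\cite[Section 5]{blyz} extended it to $0$-symmetric convex bodies by
symmetrising about a subspace. Henk and Linke \cite{hl} extended it to polytopes
with centroid $0$ by means of the divergence theorem. Both extensions again rest
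on the Brunn--Minkowski theorem, which supplies the convexity of the symmetral
in \cite{blyz} and the log-concavity of the section volumes in \cite{hl}.

One could also deduce \eqref{eq:goal} from a lower bound for the number of
interior lattice points of a $0$-symmetric body which was conjectured by Betke,
Henk and Wills (see \cite[Conjecture 2]{fl}). Wang and Xue \cite{wx}, however,
have recently given a counterexample to that bound. Further background can be
found in the survey \cite{ah}.

We keep the bound for the facet distances from \cite{hsw} and replace the other
two parts by one induction (Lemma \ref{lem:main}). Project $P$ along a line and
consider the points over which $P$ has a chord of length at least $r$. They form
a $0$-symmetric polytope of dimension $n-1$. We apply the induction hypothesis
to this polytope and integrate over $r$.

These polytopes are classical objects, namely the slices of a Steiner symmetral
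(cf.~\cite[Section 9]{gruber}). The closest earlier argument we know is the one
in \cite{blyz}, which also slices a symmetral. The difference is that we remove
only one dimension at a time. Hence we never compare the volumes of parallel
sections of higher dimension, and this is why the Brunn--Minkowski theorem is
not needed.

The subspace concentration inequality is not assumed in our proof. It comes out
as a special case of the lemma.

\begin{corollary}[\cite{hsw,hll}]\label{cor:sci}
Let $P\subset\R^n$ be a $0$-symmetric $n$-polytope and $L$ a linear subspace.
The pyramids with apex $0$ over those facets of $P$ whose normals lie in $L$
have total volume at most $\frac{\dim L}{n}\vol(P)$.
\end{corollary}

Section 2 recalls two classical formulas and settles the equality statement of
Theorem \ref{thm:main}. Section 3 contains the proofs of \eqref{eq:goal} and of
Corollary \ref{cor:sci}. A variant of the bound and a question follow in
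Section 4.

\section{Basic formulas and examples}

Let $P\subset\R^n$ be a $0$-symmetric $n$-polytope. For a facet $F$ let $u_F$
be its outer unit normal and $h_F>0$ the distance of its affine hull $\aff F$
from the origin. By symmetry, $|u_F\cdot x|\le h_F$ for all $x\in P$. Dissecting
$P$ into the pyramids with apex $0$ over its facets gives
\begin{equation}\label{eq:pyramid}
 \sum_F h_F\vol_{n-1}(F)=n\vol(P).
\end{equation}

If $P\in\mathcal{P}_0^n$, let $a_F$ be the shortest vector of $\Z^n$ which is a
positive multiple of $u_F$. Its Euclidean length $\enorm{a_F}$ is the
determinant of the lattice $\aff F\cap\Z^n$. So Ehrhart's formula for the second
coefficient \cite{ehrhart67}, which is also the starting point of \cite{hsw},
reads
\begin{equation}\label{eq:second}
 2\,\LE_{n-1}(P)=\sum_F\frac{\vol_{n-1}(F)}{\enorm{a_F}}.
\end{equation}

For the cube $[-1,1]^n$ and the cross polytope $\{x:\sum_i|x_i|\le1\}$, each
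facet $F$ lies in the hyperplane $a_F\cdot x=1$. Hence $h_F=1/\enorm{a_F}$, and
the two formulas give $2\,\LE_{n-1}(P)=n\vol(P)$. Both polytopes contain the
coordinate unit vectors and have no interior lattice point other than $0$, so
all their successive minima equal $1$. Thus both give equality in
\eqref{eq:goal}.

\section{Chords and successive minima}

The following lemma involves no lattice.

\begin{lemma}\label{lem:main}
Let $P\subset\R^n$ be a $0$-symmetric $n$-polytope, let $z_1,\dots,z_n$ be a
basis of $\R^n$, and let $\mu_1\le\dots\le\mu_n$ be real numbers. For a facet
$F$ let $i(F)$ be the least index $i$ with $u_F\cdot z_i\ne0$. Then
\begin{equation}\label{eq:lemma}
 \sum_F\mu_{i(F)}\,h_F\vol_{n-1}(F)\le(\mu_1+\dots+\mu_n)\vol(P).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:pyramid}, adding a constant to all $\mu_i$ changes both sides by
the same amount, so we may assume $\mu_1=0$. Then all $\mu_i$ are nonnegative,
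and only facets with $u_F\cdot z_1=0$ contribute to the left side. We call these
facets \emph{vertical}. For $n=1$ both sides vanish. Let $n\ge2$ and assume the
lemma in dimension $n-1$.

Let $e=z_1/\enorm{z_1}$, let $\pi$ be the orthogonal projection onto $e^\perp$,
and let $S$ be a longest chord of $P$ parallel to $e$, of length $\rho$. For a
polytope $X\subset P$ and $0<r<\rho$ put
\begin{equation*}
 X_r=\bigl\{y\in e^\perp:\vol_1\bigl(X\cap(y+\R e)\bigr)\ge r\bigr\}
    =\pi\bigl(X\cap(X+re)\bigr).
\end{equation*}
For $P$ and for each vertical facet $F$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
 \vol(P)=\int_0^\rho\vol_{n-1}(P_r)\,{\rm d}r,\qquad
 \vol_{n-1}(F)=\int_0^\rho\vol_{n-2}(F_r)\,{\rm d}r.
\end{equation}

The set $P_r$ is $0$-symmetric by its first description and a polytope by its
second. It has dimension $n-1$, because the inclusion
$\frac r\rho S+(1-\frac r\rho)P\subset P$ shows that it contains a translate of
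$(1-\frac r\rho)\pi(P)$. So the induction hypothesis applies to
$P_r\subset e^\perp$, with the basis $\pi z_2,\dots,\pi z_n$ and the numbers
$\mu_2,\dots,\mu_n$, both indexed by $2,\dots,n$.

Let $F$ be vertical. Then $u_F\in e^\perp$, we have $u_F\cdot y\le h_F$ on
$P_r$, and
\begin{equation*}
 F_r=\{y\in P_r:u_F\cdot y=h_F\}.
\end{equation*}
Hence either $\vol_{n-2}(F_r)=0$, or $F_r$ is a facet of $P_r$ with the same
normal $u_F$ and the same distance $h_F$. In the latter case it also has the
same index $i(F)$, since $u_F\cdot\pi z_i=u_F\cdot z_i$. Different $F$ give
different facets of $P_r$, as their normals differ. The remaining facets of
$P_r$ contribute nonnegative terms to the induction hypothesis, and dropping
them leaves
\begin{equation*}
 \sum_{F\text{ vertical}}\mu_{i(F)}\,h_F\vol_{n-2}(F_r)
 \le(\mu_2+\dots+\mu_n)\vol_{n-1}(P_r).
\end{equation*}
By \eqref{eq:fubini}, integration over $r$ yields \eqref{eq:lemma}.
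\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\lambda_i=\lambda_i(P)$ and choose linearly independent points
$z_i\in\lambda_iP\cap\Z^n$, $1\le i\le n$. For every facet $F$ the number
$a_F\cdot z_{i(F)}$ is a nonzero integer. Therefore, as in \cite{hsw},
\begin{equation*}
 1\le|a_F\cdot z_{i(F)}|\le\enorm{a_F}\,\lambda_{i(F)}\,h_F.
\end{equation*}
Now \eqref{eq:second} and Lemma \ref{lem:main} with $\mu_i=\lambda_i$ give
\begin{equation*}
 2\,\LE_{n-1}(P)\le\sum_F\lambda_{i(F)}\,h_F\vol_{n-1}(F)
 \le(\lambda_1+\dots+\lambda_n)\vol(P).
\end{equation*}
This is \eqref{eq:goal}. The two examples of equality were checked in Section 2.
\end{proof}

\begin{remark}
Apart from \eqref{eq:second}, the proof only uses that the facets have integral
normal vectors. So it also gives \eqref{eq:goal} for $0$-symmetric rational
polytopes, with \eqref{eq:second} as the definition of $\LE_{n-1}$. This is the
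form in which the result is stated in \cite{hhh}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:sci}]
Let $k=n-\dim L$ and take a basis whose first $k$ vectors span $L^\perp$. Then
$u_F\in L$ if and only if $i(F)>k$. Apply Lemma \ref{lem:main} with $\mu_i=0$
for $i\le k$ and $\mu_i=1/n$ for $i>k$.
\end{proof}

Conversely, Lemma \ref{lem:main} can be recovered from Corollary \ref{cor:sci}
by the partial summation in \cite{hsw}. Our contribution is thus the proof of
the lemma, not its statement.

\section{Remarks}

The basis in Lemma \ref{lem:main} need not consist of lattice points, and a
different choice gives a bound in terms of the polar polytope $P^*$. Let
$P\in\mathcal{P}^n_0$ and $h(w)=\max_{x\in P}w\cdot x$. For $k=1,\dots,n$ let
$w_k$ minimise $h$ on $\Z^n\setminus\lin\{w_1,\dots,w_{k-1}\}$, so that
$h(w_k)=\lambda_k(P^*)$. Define $z_1,\dots,z_n$ by
$z_{n+1-k}\cdot w_l=\delta_{kl}$. If $i(F)=n+1-k$, then
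$a_F\notin\lin\{w_1,\dots,w_{k-1}\}$, and hence
$\enorm{a_F}\,h_F=h(a_F)\ge\lambda_k(P^*)$. So \eqref{eq:second} and the lemma
with $\mu_{n+1-k}=1/\lambda_k(P^*)$ yield
\begin{equation*}
 \sum_{i=1}^n\gamma_i(P)\le\sum_{k=1}^n\frac{1}{2\,\lambda_k(P^*)}.
\end{equation*}
By Mahler's inequality $\lambda_{n+1-k}(P)\,\lambda_k(P^*)\ge1$ (see
\cite[Section 4]{ah}), this is at least as strong as Theorem \ref{thm:main}. The
same choice of basis could also be made in the proof in \cite{hsw}.

In Lemma \ref{lem:main} the symmetry serves only to keep the origin inside all
the polytopes met during the induction, so that the dropped terms are
nonnegative. By \cite{hl}, Corollary \ref{cor:sci} remains true for polytopes
with centroid $0$, but our induction does not cover this case. For the triangle
with vertices $(-1,-1)$, $(2,-1)$, $(-1,2)$ and $e=(1,0)$ we get $P_r=[-1,2-r]$,
which misses the origin for $2<r<3$.

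\begin{problem}
Can the subspace concentration inequality for polytopes with centroid $0$ be
proved by a similar induction on chords, without the Brunn--Minkowski theorem?
\end{problem}

\end{document}
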